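# Signal detection by asymmetrization with two moments and arbitrary noise covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe two independent noisy copies $H_1,H_2$ of a low-rank matrix $S$. We prove that, above an explicit threshold, the eigenvalues of $H_1H_2^T$ estimate the squared singular values of $S$ at the minimax rate. The noise columns are independent. They may have different covariance matrices, dependent coordinates and no moments beyond the second. We also prove a central limit theorem without higher moments. For spiked noise, we show that consistent estimation for all signal directions is possible exactly when the spikes are $o(n^{1/4})$. When the signal is asymptotically orthogonal to the spikes, a preconditioned estimator tolerates spikes of any size.

## 1. Previous results

Let $S=\sum_{i=1}^k d_iu_iv_i^T\in\mathbb R^{p\times n}$ be a singular value decomposition with $d_1\ge\dots\ge d_k>0$. Put $d_i=0$ for $i>k$. We observe $H_1=S+X$ and $H_2=S+Y$, and form

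$$
\mathcal H=\begin{pmatrix}0&H_1\\H_2^T&0\end{pmatrix}
=\begin{pmatrix}0&S\\S^T&0\end{pmatrix}+\begin{pmatrix}0&X\\Y^T&0\end{pmatrix}
=:\mathcal S+\mathcal X .
$$

Let $\lambda_1,\dots,\lambda_n$ be the square roots, with argument in $(-\pi/2,\pi/2]$, of the eigenvalues of $H_2^TH_1$, ordered by decreasing modulus. The nonzero eigenvalues of $\mathcal H$ are the nonzero numbers $\pm\lambda_i$.

Tao [13] showed that outliers of deformed i.i.d. matrices are asymptotically unbiased. Chen, Cheng and Fan [5] used this effect for estimation. The strongest results I know for the present problem are those of Bao, Cheong, Lee and Li [1]. Their model is

$$
H_a=S+\Sigma X_a,\qquad \Sigma=I+\Xi\Lambda\Theta^T. \tag{1.1}
$$

Here $\Xi,\Theta$ have a fixed number of orthonormal columns and $\Lambda$ is diagonal. The entries of $X_a$ are independent and centered, with variance profile $T/n=(t_{ij}/n)$. Also $p\asymp n$, and $k$ and $\|S\|$ are bounded. Put $\theta_0=(\|T\|/n)^{1/2}$. For $d_i\ge\theta_0+\delta$ they prove the following.

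- **Light tails** [1, Theorems 1.6 and 1.8]. Suppose that $t_{ij}\asymp1$, all moments of the normalized entries are bounded, $\|\Sigma^{-1}\|=O(1)$, and $\|\Lambda\|\le n^{1/4-\epsilon_0}$. Then $|\lambda_i-d_i|\le n^{-1/2+\epsilon}\|\Sigma\|^2$ with high probability. They also find the fluctuations.
- **Two moments** [1, Theorem 1.11]. If $\Sigma=I$ and the entries are i.i.d., then $\lambda_i-d_i\to0$ in probability, with no rate.

Their Remark 1.4 leaves open general $\Sigma$ and different noise in the two samples, and notes the restriction to white noise for heavy tails.

The later paper [2] treats a single sample, with independent entries, a flat profile and all moments. Under two moments, spectral radius bounds were proved in [4] for i.i.d. entries and in [8] for variance profiles; see also [9]. The outlier fluctuation results in [3, 12] need at least four moments. All these works build the noise from independent entries.

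## 2. New results

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\rho(\cdot)$ for the operator norm, Frobenius norm and spectral radius. The notation $Z_n=O_P(a_n)$ means $\lim_{L\to\infty}\limsup_n\mathbb P(|Z_n|>La_n)=0$. Constants $c$ may change from line to line.

The dimension $p=p(n)$ is arbitrary. The columns $x_1,\dots,x_n$ of $X$ and $y_1,\dots,y_n$ of $Y$ are independent and centered, with covariance matrices $C_j$ and $D_j$. We assume:

- **(A1)** $\|C_j\|_F,\|D_j\|_F\le B/\sqrt n$ for a constant $B$.
- **(A2)** $\max_j\max(\|C_j\|,\|D_j\|)=o(n^{-1/2})$.
- **(A3)** There is a function $\psi$, independent of $n$, with $\psi(t)\to0$ as $t\to\infty$, such that $\mathbb E(\zeta^2-t)_+\le\psi(t)$ for every variable $\zeta=a^Tx_j$ or $\zeta=a^Ty_j$ of variance one.

Condition (A3) is uniform integrability of the squared marginals. It holds, for example, for multivariate Student vectors with any fixed number $\nu>2$ of degrees of freedom.

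Define the $n\times n$ matrix $K$ and the threshold $\theta$ by

$$
K_{jl}=\operatorname{tr}(D_jC_l),\qquad \theta=\rho(K)^{1/4}.
$$

Then $0\le K_{jl}\le B^2/n$, so $\theta$ is bounded. The error scale in direction $u$ is

$$
\varepsilon(u)=n^{-1/2}+\sqrt n\,\max_j\max(u^TC_ju,\;u^TD_ju).
$$

Put $\varepsilon_i=\varepsilon(u_i)$, $\bar\varepsilon=\sum_{i\le k}\varepsilon_i$ and $\varepsilon_*=\max_{\|u\|\le1}\varepsilon(u)$. By (A2), $\varepsilon_*\to0$. Hence $\bar\varepsilon\to0$ whenever $k$ is bounded.

**Theorem 1.** Assume (A1)–(A3) and $\bar\varepsilon\to0$. Fix $\delta>0$.

(a) There are random radii $r_n=O_P(\bar\varepsilon)$ for which the following holds with probability tending to one. Let $\mathcal U$ be the union of the closed discs of radius $r_n$ centered at $\pm d_1,\dots,\pm d_k$. Every eigenvalue of $\mathcal H$ of modulus at least $\theta+\delta$ lies in $\mathcal U$. Each component of $\mathcal U$ contained in $\{|\lambda|>\theta+\delta\}$ contains as many eigenvalues as centers, counted with multiplicity.

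(b) Let $k$ be bounded and $i$ fixed. Then $|\lambda_i|\le\max(d_i,\theta)+o_P(1)$. If $d_i\ge\theta+\delta$, then
$$\lambda_i=d_i+O_P(\bar\varepsilon).$$

(c) Let $k$ and $d_1$ be bounded, and let $d_i\ge\theta+2\delta$. Suppose that $\varepsilon_*\ll g_n\le\delta$ and that $|d_j-d_i|\ge2g_n$ whenever $d_j\ne d_i$. Let $\widehat P$ and $P$ be the Riesz projections of $\mathcal H$ and $\mathcal S$ for the disc $|\lambda-d_i|<g_n$. For deterministic unit vectors $w,w'$,
$$w^T(\widehat P-P)w'=O_P(\varepsilon_*/g_n).$$

**Corollary 2.** Let $H_a=S+\Sigma_aX_a$ with $(X_a)_{ij}=((T_a)_{ij}/n)^{1/2}\zeta^a_{ij}$ and $0\le(T_a)_{ij}\le t^*$. Suppose the $\zeta^a_{ij}$ are independent, with mean zero, variance one and uniformly integrable squares. Let $\Sigma_1,\Sigma_2$ be any deterministic $p\times p$ matrices with

$$\|\Sigma_a\|=o(n^{1/4}),\qquad \|\Sigma_a^T\Sigma_a\|_F^2=O(n).$$

Then (A1)–(A3) hold, and

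$$
K=n^{-2}\,T_2^T(\Sigma_2^T\Sigma_1)^{\circ2}\,T_1,\qquad
\varepsilon(u)\le n^{-1/2}\big(1+t^*\max_a\|\Sigma_a^Tu\|^2\big),
$$

where $\circ2$ denotes the entrywise square. If $(\Sigma_a,T_a)=(\Sigma,T)$ for both samples, $p=O(n)$ and $\|\Sigma^T\Sigma-I\|_F=o(\sqrt n)$, then the conditions on $\Sigma_a$ hold and $\theta=\theta_0+o(1)$.

In model (1.1), the threshold $\theta_0$ is therefore valid with two moments and spikes of size $o(n^{1/4})$. No lower bound on $T$ or $\Sigma$ is needed. The error is

$$O_P\big(n^{-1/2}(1+\max_i\|\Sigma^Tu_i\|^2)\big),$$

which has no factor $n^\epsilon$ and involves only the noise in the signal directions. The corollary also covers all the extensions named in [1, Remark 1.4].

**Theorem 3 (fluctuations).** Assume (A1)–(A3) and let $k$ be bounded. Suppose that $d=d_i\ge\theta+\delta$ and $|d_j-d|\ge\delta$ for $j\ne i$. Then $\lambda_i$ is real with probability tending to one, and $\lambda_i-d=O_P(\varepsilon_i)$.

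Define $\alpha_j=u_i^TC_ju_i$, $\beta_j=u_i^TD_ju_i$, $\pi_j=v_i(j)^2$, and

$$
s_n^2=\frac{d^2}{4}\Big[(\pi+d^{-2}\alpha)^T(I-d^{-4}K)^{-1}(\pi+d^{-2}\beta)-\pi^T\pi\Big].
$$

If $\|v_i\|_\infty\to0$ and $\liminf s_n/\varepsilon_i>0$, then $(\lambda_i-d)/s_n\Rightarrow N(0,1)$.

Since $s_n^2\ge\alpha^T\beta/(4d^2)$, the last condition is automatic under the assumptions of [1] on $S,\Sigma,T$. For white noise,

$$ns_n^2=\frac{d^2(2d^2+1+p/n)}{4(d^4-p/n)}.$$

The rate and the scale $n^{1/4}$ are optimal among all estimators.

**Proposition 4.** In (1.1), let $\Sigma=\operatorname{diag}(\sigma,1,\dots,1)$ with $\sigma\ge1$. Let $X_a$ have i.i.d. $N(0,1/n)$ entries, and let $S=d\,e_1v^T$. For each $d_0>0$ there is $c_0>0$ such that every estimator $\hat d$ satisfies

$$
\sup_{d\in[d_0,d_0+1],\ \|v\|=1}\mathbb P\Big(|\hat d-d|\ge c_0\min(1,\sigma^2/\sqrt n)\Big)\ge\frac14 .
$$

This obstruction uses a signal aligned with a spike. Without alignment, the bound on the spikes can be removed. Choose a uniformly random set $\mathcal I$ of $m$ columns. Let $Z$ consist of these columns of $H_1-H_2$, and let $P_{\mathcal I^c}$ be the coordinate projection onto the other columns. Put

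$$\Pi=(I+ZZ^T)^{-1/2},\qquad H_a'=\Pi H_aP_{\mathcal I^c},$$

and define $\lambda_i'$ from $H_1',H_2'$. This construction uses only the data.

**Theorem 5 (spikes of any size).** Consider (1.1) with no bound on $\Lambda$. Let $X_a$ be as in Corollary 2, with common profile $0<t_*\le t_{ij}\le t^*$. Let $p=O(n)$, and let $k$ and $d_1$ be bounded. Put $U=(u_1,\dots,u_k)$, and suppose that $\mu:=\|\Xi^TU\|\to0$ and $\sqrt n\ll m\ll n$. Then $|\lambda_i'|\le\max(d_i,\theta_0)+o_P(1)$ for each fixed $i$. If $d_i\ge\theta_0+\delta$, then

$$\lambda_i'=d_i+O_P(m/n+\mu^2).$$

For example, $m=\lceil\sqrt n\log n\rceil$ gives the error $O_P(n^{-1/2}\log n+\mu^2)$.

**Scope.** Our bounds hold in probability. With all moments, [1] obtains failure probability $n^{-D}$ for every $D$. Theorem 3 needs a delocalized $v_i$, which the light-tailed theorem in [1] does not. As in [1], we do not prove that the noise spectrum reaches the threshold.

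**Method.** We use the reverse characteristic polynomial of Bordenave, Chafaï and García-Zelada [4], as do [1, 8]. The main new step is an $L^2$ bound for this polynomial, and for the numerators of resolvent entries, under arbitrary column covariances. A second ingredient is to truncate the inner products $\langle y_j,x_l\rangle$ instead of the coordinates. This allows dependence within columns.

## 3. Second moments of determinants

This section uses only (A1).

### 3.1 Balancing the two samples

The next lemma is in the spirit of operator scaling [7].

**Lemma 6.** Let $\gamma>0$ and $\rho=\rho(K)$. There is $c=c(B,\gamma)$ with the following properties.

(i) $(K^m)_{jl}\le c(\rho+\gamma)^m/n$ for all $m\ge1$.

(ii) There are $s_j\in[c^{-1},c]$ and a symmetric matrix $R$ with spectrum in $[c^{-1},c]$ such that, with
$$\hat C_j=s_jRC_jR,\qquad \hat D_j=s_j^{-1}R^{-1}D_jR^{-1},$$
both Gram matrices $(\operatorname{tr}\hat C_j\hat C_l)$ and $(\operatorname{tr}\hat D_j\hat D_l)$ have norm at most $\rho+\gamma$.

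*Proof.* Put $t=\rho+\gamma/2$ and $A=K/t$. Then $\|A\|_F\le c$ and $1-\rho(A)\ge1/c$. We bound $(I-A)^{-1}$ as in Carleman's inequality. Apply $x\le e^{x-1}$ to all squared singular values of $I-A$ except the smallest, $s_{\min}^2$. This gives

$$|\det(I-A)|^2e^{2\operatorname{tr}A}\le s_{\min}^2\,e^{1+\|A\|_F^2}.$$

Each eigenvalue $\nu$ of $A$ satisfies $|(1-\nu)e^\nu|\ge\exp(-|\nu|^2/(1-|\nu|))$, and $\sum|\nu|^2\le\|A\|_F^2$. Hence $\|(I-A)^{-1}\|\le c$.

Set $a=(I-A)^{-1}\mathbf 1$ and $b=(I-A^T)^{-1}\mathbf 1$. The Neumann series gives $a_j\ge1$. Since $\|a\|\le c\sqrt n$ and $a=\mathbf 1+Aa$, we also have $a_j\le c$. The same holds for $b$. Thus, entrywise,

$$1\le a_j,b_j\le c,\qquad Ka\le ta,\qquad K^Tb\le tb.$$

Now $(K^m)_{jl}\le(B^2/n)(K^{m-1}a)_j\le ct^{m-1}/n$, which proves (i).

Let $P_0=\sum a_jC_j$ and $Q_0=\sum b_jD_j$. Their Frobenius norms are at most $c\sqrt n$. For $0<h<1$ put

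$$P=P_0+hQ_0+h\sqrt{n/p}\,I,\qquad Q=Q_0+hP_0+h\sqrt{n/p}\,I.$$

These are positive definite, and $hP\preceq Q\preceq h^{-1}P$. By (A1), $\operatorname{tr}(D_jP)\le(Ka)_j+ch$ and $\operatorname{tr}(C_jQ)\le(K^Tb)_j+ch$. Choose $h=h(B,\gamma)$ so small that

$$\operatorname{tr}(D_jP)\le(\rho+\gamma)a_j,\qquad \operatorname{tr}(C_jQ)\le(\rho+\gamma)b_j.$$

Define $R\succ0$ by $R^2=P^{-1/2}(P^{1/2}QP^{1/2})^{1/2}P^{-1/2}$. Then $R^2PR^2=Q$. Testing this identity on eigenvectors of $R$ shows that the spectrum of $R^4$ lies in $[h,h^{-1}]$.

Take $s_j=(a_j/b_j)^{1/2}$ and $q_j=(a_jb_j)^{1/2}$. Then $\sum_lq_l\hat C_l=RP_0R\preceq RPR=R^{-1}QR^{-1}$. Therefore

$$\sum_l\operatorname{tr}(\hat C_j\hat C_l)\,q_l\le s_j\operatorname{tr}(C_jQ)\le(\rho+\gamma)q_j.$$

Likewise $\sum_l\operatorname{tr}(\hat D_j\hat D_l)q_l\le s_j^{-1}\operatorname{tr}(D_jP)\le(\rho+\gamma)q_j$. Both Gram matrices are symmetric with nonnegative entries, so the Schur test proves (ii). ∎

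### 3.2 Exterior products

For $J\subset\{1,\dots,n\}$ let $x_J=\bigwedge_{j\in J}x_j$, in increasing order, with $x_\emptyset=1$. Let $\iota_u$ be contraction with $u$, that is, the transpose of $\mathsf e_u:\omega\mapsto u\wedge\omega$. Both maps have norm at most $\|u\|$, also for complex $u$.

For a random vector $\omega$ put $N(\omega)=\|\mathbb E\,\omega\omega^T\|_F^{1/2}$. This is the Schatten 4-norm of the map $a\mapsto\langle a,\omega\rangle\in L^2$. So $N$ is a seminorm, and $N(L\omega)\le\|L\|N(\omega)$ for linear $L$. For independent $\omega,\omega'$,

$$
\mathbb E\langle\omega,\omega'\rangle^2\le N(\omega)^2N(\omega')^2,\qquad N(\omega\otimes\omega')=N(\omega)N(\omega'). \tag{3.1}
$$

For $t>0$ and a family indexed by $J$, write $[\![\omega_J]\!]=\big(\sum_Jt^{|J|}N(\omega_J)^4\big)^{1/4}$.

**Lemma 7.** Let $\Gamma=(\operatorname{tr}C_jC_l)$. Suppose $t\le1/\kappa$ and $t\|\Gamma\|\le1-\kappa$ for some $\kappa>0$. Suppose also that $u^TC_ju\le\varepsilon/\sqrt n$ for all $j$. Then, with $c=c(B,\kappa)$ and for every $l$,

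$$
[\![x_J]\!]\le c,\qquad [\![\iota_ux_J]\!]\le c\,\varepsilon^{1/2},
$$
$$
[\![x_l\wedge x_J]\!]\le c\,n^{-1/4},\qquad [\![\iota_u(x_l\wedge x_J)]\!]\le c\,\varepsilon^{1/2}n^{-1/4}.
$$

*Proof.* Let $g_j$ be independent standard complex Gaussians, and put $A=\sum g_jC_j$. For $|J|=m$, the matrix $\mathbb E\,x_Jx_J^T$ is the coefficient of $g^J=\prod_{j\in J}g_j$ in $\wedge^mA$. Indeed, the $(I,I')$ entry of each equals

$$\sum_{\sigma,\sigma'}\operatorname{sgn}\sigma\,\operatorname{sgn}\sigma'\prod_{j\in J}(C_j)_{\sigma(j)\sigma'(j)},$$

summed over bijections $\sigma:J\to I$ and $\sigma':J\to I'$. This is the classical mixed discriminant identity; compare [10].

Distinct monomials in $g$ are orthogonal, and $g^J$ has norm one. Bessel's inequality gives, for any linear map $L$,

$$
\sum_{|J|=m}N(Lx_J)^4\le\mathbb E\,\|L(\wedge^mA)L^T\|_F^2. \tag{3.2}
$$

The quantity $\|\wedge^mA\|_F^2$ is the $m$-th elementary symmetric function of the squared singular values of $A$. It is therefore at most $\|A\|_F^{2m}/m!$. Since $\|A\|_F^2=g^*\Gamma g$,

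$$
[\![x_J]\!]^4\le\mathbb E\,e^{t\,g^*\Gamma g}=\det(I-t\Gamma)^{-1}\le e^{t\operatorname{tr}\Gamma/\kappa}\le c. \tag{3.3}
$$

The hypotheses remain true, with a smaller $\kappa$, when $t$ is replaced by $(1+\kappa)t$. We use this slack twice.

The rules $(\wedge^mA)\mathsf e_u=\mathsf e_{Au}(\wedge^{m-1}A)$ and $\iota_u\mathsf e_a+\mathsf e_a\iota_u=u^Ta$, together with $A=A^T$, give

$$\iota_u(\wedge^mA)\iota_u^T=(u^TAu)\wedge^{m-1}A-\mathsf e_{Au}(\wedge^{m-2}A)\,\iota_{Au}.$$

The last term is absent for $m=1$. By (3.2),

$$[\![\iota_ux_J]\!]^4\le2\,\mathbb E\Big[\big(t|u^TAu|^2+t^2\|Au\|^4\big)e^{t\|A\|_F^2}\Big].$$

Both $u^TAu$ and $Au$ are centered Gaussian, and

$$\mathbb E|u^TAu|^2\le\varepsilon^2,\qquad \mathbb E\|Au\|^2\le\sum_j\|C_j\|\,u^TC_ju\le B\varepsilon.$$

Hölder's inequality, equivalence of Gaussian moments, and (3.3) at $(1+\kappa)t$ prove the second bound.

In the last two bounds, the terms with $l\in J$ vanish. The wedge map $\mathbb R^p\otimes\wedge^m\mathbb R^p\to\wedge^{m+1}\mathbb R^p$ has norm at most $\sqrt{m+1}$. So, for $\omega$ of degree $m$ independent of $x_l$,

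$$N(x_l\wedge\omega)\le\sqrt{(m+1)B}\;n^{-1/4}N(\omega).$$

The factor $\sqrt{m+1}$ is absorbed by passing to $(1+\kappa)t$. This proves the third bound. The fourth follows in the same way from $\iota_u(x_l\wedge x_J)=(u^Tx_l)x_J-x_l\wedge\iota_ux_J$. ∎

### 3.3 Numerators of the resolvent

Put

$$M=Y^TX,\quad F(z)=\det(I-zM),\quad G(z)=(I-zM)^{-1},\quad \mathcal E(\lambda)=\mathcal X(I-\mathcal X/\lambda)^{-1}.$$

Then $\det(I-\mathcal X/\lambda)=F(\lambda^{-2})$. Let $w=(u,v)$ and $w'=(u',v')$ be deterministic vectors in $\mathbb R^p\times\mathbb R^n$ of norm at most one. Set $\xi=X^Tu$, $\eta=Y^Tu'$ and

$$\Phi_1=\xi^TG\eta,\qquad\Phi_2=\xi^TGv',\qquad\Phi_3=v^TG\eta,\qquad\Phi_4=v^TMGv'.$$

Block inversion gives, at $z=\lambda^{-2}$,

$$
w^T\mathcal E(\lambda)w'=\lambda^{-1}\Phi_1+\Phi_2+\Phi_3+\lambda^{-1}\Phi_4. \tag{3.4}
$$

Each $F\Phi_a$ is a polynomial in $z$.

**Proposition 8.** Let $\Omega=\{|\lambda|\ge\theta+\delta\}$. With $c=c(B,\delta)$,

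$$
\mathbb E\sup_\Omega|F(\lambda^{-2})|^2\le c,\qquad
\mathbb E\sup_\Omega\big|F(\lambda^{-2})\,w^T\mathcal E(\lambda)w'\big|^2\le c\,\varepsilon(u)\varepsilon(u').
$$

*Proof.* We use the expansions

$$
\begin{aligned}
F&=\sum_J(-z)^{|J|}\langle y_J,x_J\rangle,\\
F\Phi_1&=\sum_{J\ne\emptyset}(-z)^{|J|-1}\langle\iota_{u'}y_J,\iota_ux_J\rangle,\\
F\Phi_2&=\sum_lv_l'\sum_{J\not\ni l}(-z)^{|J|}\langle y_J,\iota_u(x_l\wedge x_J)\rangle,\\
F\Phi_4&=\sum_{i,l}v_iv_l'\sum_{J\not\ni i,l}(-z)^{|J|}\langle y_i\wedge y_J,x_l\wedge x_J\rangle,
\end{aligned} \tag{3.5}
$$

where $v_i,v'_l$ denote coordinates. The formula for $F\Phi_3$ is symmetric to that for $F\Phi_2$.

The first line is the expansion in principal minors. For the others, $F\,a^TGb$ is the coefficient of $s$ in $\det(I-zM+s\,ba^T)$, which we expand in principal minors of $-zM+s\,ba^T$. For the last line we also use $zMG=G-I$. In the diagonal case, $FG_{ii}$ is the part of the first sum with $i\notin J$.

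Put $t=(\theta+\delta/2)^{-4}$ and $\gamma=\delta^4/32$. Then $t$ is bounded above and below, and $t(\rho(K)+\gamma)\le1-t\gamma$. Apply Lemma 6, write $\mathsf s=\operatorname{diag}(s_j)$, and substitute

$$X\to RX\mathsf s^{1/2},\qquad Y\to R^{-1}Y\mathsf s^{-1/2},$$
$$(u,v)\to(R^{-1}u,\mathsf s^{1/2}v),\qquad (u',v')\to(Ru',\mathsf s^{-1/2}v').$$

This leaves $F$ and each $\Phi_a$ unchanged. It changes $B$, $\|v\|$, $\|v'\|$, $u^TC_ju$ and $u'^TD_ju'$ by bounded factors. Lemma 7 now applies to both samples.

Each summand in (3.5) is multilinear in one set of $y$'s and one set of $x$'s. Summands with different pairs of sets are orthogonal in $L^2$. Within each line the pairs are distinct, except for the terms $i=l$ of the last line. For those terms we use orthogonality at fixed $i$, and then the triangle inequality with $\sum_i|v_iv_i'|\le c$.

By (3.1) and Cauchy–Schwarz,
$$\sum_Jt^{|J|}\,\mathbb E\langle\omega_J,\omega_J'\rangle^2\le[\![\omega_J]\!]^2\,[\![\omega_J']\!]^2$$
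for independent families. Write $\varepsilon=\varepsilon(u)$ and $\varepsilon'=\varepsilon(u')$ for the original vectors. On $|z|^2=t$, Lemma 7 shows that the second moments of $F,F\Phi_1,F\Phi_2,F\Phi_3,F\Phi_4$ are at most

$$c,\qquad c\,\varepsilon\varepsilon',\qquad c\,\varepsilon n^{-1/2},\qquad c\,\varepsilon'n^{-1/2},\qquad c/n.$$

The last four are at most $c\,\varepsilon\varepsilon'$. Cauchy's formula turns these into bounds for the suprema on the smaller disc $|z|\le(\theta+\delta)^{-2}$. Now use (3.4). ∎

When $C_j=D_j$, the first line of (3.5) and (3.3) give an inequality that needs only finite variances:

$$\mathbb E|\det(I-zY^TX)|^2\le\det(I-|z|^2K)^{-1}\qquad\text{for }|z|^2\rho(K)<1.$$

## 4. The noise has no outliers

### 4.1 Truncating inner products

Let $f_{jl}=\sqrt n\,\langle y_j,x_l\rangle$. Then $\mathbb Ef_{jl}^2=nK_{jl}\le B^2$.

The variables $f_{jl}^2$ are uniformly integrable. To see this, assume $K_{jl}>0$ and write $f_{jl}^2=nK_{jl}\,ab$, where

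$$a=\frac{y_j^TC_ly_j}{K_{jl}},\qquad b=\frac{\langle y_j,x_l\rangle^2}{y_j^TC_ly_j}\qquad(0/0=0).$$

Diagonalizing $C_l$ shows that $a$ is a convex combination of squared normalized marginals of $y_j$. Given $y_j$, the variable $b$ is zero or a squared normalized marginal of $x_l$. Since $(ab-t^2)_+\le a(b-t)_++b(a-t)_+$, condition (A3) gives $\mathbb E(ab-t^2)_+\le2\psi(t)$.

Take any $L_n\to\infty$ with $L_n\le\log n$. Writing $\mathbb E_x$ for integration over $x$, define

$$\tilde f_{jl}=(1-\mathbb E_{y_j})(1-\mathbb E_{x_l})\big[f_{jl}\mathbf 1_{|f_{jl}|\le L_n}\big],\qquad \tilde M=n^{-1/2}(\tilde f_{jl}).$$

The double centering is an orthogonal projection in $L^2$ that fixes $f_{jl}$. So $\tilde f_{jl}$ is centered in each argument, and uniformly in $j,l$,

$$|\tilde f_{jl}|\le4L_n,\qquad\mathbb E\tilde f_{jl}^2\le nK_{jl},\qquad\|\tilde f_{jl}-f_{jl}\|_{L^2}\to0.$$

View $f_{jl}$ as the kernel of an operator between the $L^2$ spaces of the laws of $x_l$ and $y_j$. Since $\|\mathbb E[h(x_l)x_l]\|\le\|C_l\|^{1/2}\|h\|_{L^2}$, and similarly for $y_j$, its operator norm is at most $(n\|C_l\|\|D_j\|)^{1/2}$. By (A2), the operators with kernels $\tilde f_{jl}$ therefore have operator norm $o(1)$. Their Hilbert–Schmidt norms are at most $B$.

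For Theorem 3 we also truncate $\xi$ and $\eta$, in the case $u=u'$. Put $\varepsilon=\varepsilon(u)$. Truncate $(\sqrt n/\varepsilon)^{1/2}\xi_j$ and $(\sqrt n/\varepsilon)^{1/2}\eta_j$ at $L_n$, and center them. Call the results $a_j(x_j)$ and $b_j(y_j)$. They are bounded by $2L_n$ and have variance at most one. By (A3), they differ from the untruncated variables by $o(1)$ in $L^2$. Put $\tilde\xi_j=(\varepsilon/\sqrt n)^{1/2}a_j$ and $\tilde\eta_j=(\varepsilon/\sqrt n)^{1/2}b_j$.

**Lemma 9.**

(i) Replacing $(M,\xi,\eta)$ by $(\tilde M,\tilde\xi,\tilde\eta)$ changes $\operatorname{tr}M^m$ by $o_P(1)$ for each fixed $m$. It changes each fixed Taylor coefficient of $\Phi_1,\dots,\Phi_4$ by $o_P(\varepsilon)$.

(ii) Consider a product of a bounded number of factors $\tilde f_{jl}$, $a_j$, $b_j$. Its expectation is zero if some column occurs in exactly one factor. Suppose instead that each column that occurs does so in exactly two factors. Then the expectation is $o(1)$, uniformly in the indices, unless the factors form identical pairs.

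*Proof.* (i) The summands in (3.5) are, up to sign, minors of $M$, possibly bordered by $\xi$ and $\eta$. In this form (3.5) is an algebraic identity, so it also holds after truncation. Orthogonality persists, because each truncated factor is centered in each argument.

For a fixed power $z^m$, each summand is a signed sum of boundedly many products of independent factors. Replace these factors one at a time. The changes in $L^2$ are as follows.

- For $F$, there are at most $n^m$ summands, each changing by $o(n^{-m/2})$.
- For $F\Phi_1$, there are at most $n^{m+1}$ summands, each changing by $o(\varepsilon n^{-(m+1)/2})$.
- For the other three, each inner sum has at most $n^m$ summands, each changing by $o(\varepsilon n^{-m/2})$. Here we use $\varepsilon\ge n^{-1/2}$.

Summing as in Proposition 8, the coefficients of $F$ and $F\Phi_a/\varepsilon$ change by $o(1)$ in $L^2$. They are also bounded in $L^2$. Since $F(0)=1$ and $-zF'/F=\sum_{m\ge1}z^m\operatorname{tr}M^m$, the traces and the coefficients of $\Phi_a/\varepsilon$ are fixed polynomials in these coefficients. This proves (i).

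(ii) The first statement follows from centering. For the second, join two factors when they share a column. The expectation factorizes over the components, which are cycles and paths.

A cycle has an even number of kernels. If it has at least four, it contributes the trace of a product of at least four of the operators above or their adjoints. This is at most $B^2o(1)$ in modulus. A path ends in two one-variable factors of $L^2$ norm at most one. It contributes $o(1)$ if it contains a kernel. The remaining components are identical pairs, and their contributions are bounded. ∎

### 4.2 Absence of zeros

**Proposition 10.** Under (A1)–(A3), $\chi_n:=\sup_\Omega|F(\lambda^{-2})|^{-1}=O_P(1)$. In particular, with probability tending to one, $\mathcal X$ has no eigenvalue in $\Omega$.

*Proof.* We first show that, for fixed $m$,

$$
\mathbb E(\operatorname{tr}\tilde M^m)^2\le m\operatorname{tr}K^m+\mathbf 1_{m\text{ even}}(\operatorname{tr}K^{m/2})^2+o(1). \tag{4.1}
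$$

The left side is $n^{-m}\sum_j\mathbb E\prod_s\tilde f_{j(s)j(s^+)}$. Here $s$ runs over the positions on two cycles of length $m$, $s^+$ is the next position, and $j$ assigns an index to each position. Position $s$ accounts for one occurrence of $x_{j(s)}$ and one of $y_{j(s)}$.

Terms in which some index is used once vanish. Terms with at most $m-1$ distinct indices contribute $O(L_n^{2m}/n)=o(1)$ in total. In every remaining term, equality of indices defines a pairing $s\mapsto s^*$. By Lemma 9(ii), a pairing contributes $o(1)$ unless $(s^+)^*=(s^*)^+$ for all $s$.

There are $m$ such pairings that exchange the cycles, and each contributes at most $\operatorname{tr}K^m$. The only other one is the half-turn of both cycles, for even $m$. It contributes at most $(\operatorname{tr}K^{m/2})^2$. This proves (4.1).

It suffices to prove the proposition along a further subsequence of any subsequence. So assume $\theta\to\theta_\infty$, and put $r=(\theta_\infty+\delta/2)^{-2}$. By Proposition 8, used with $\delta/4$, and Montel's theorem, $F$ is tight in the space of holomorphic functions on $|z|<r$. We may assume that $F$ converges in law to some $F_\infty$, with $F_\infty(0)=1$.

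Let $\tau_m$ be the Taylor coefficients of $-zF_\infty'/F_\infty$ at zero. Then $\operatorname{tr}M^m\Rightarrow\tau_m$. Lemma 9(i), (4.1), Lemma 6(i) and Fatou's lemma give

$$\mathbb E|\tau_m|^2\le c\,m\,r^{-2m},$$

with $c$ independent of $m$. Thus $\sum\tau_mz^m/m$ converges almost surely throughout $|z|<r$. By the identity theorem, $F_\infty=\exp(-\sum\tau_mz^m/m)$ there, so $F_\infty$ has no zeros.

The minimum of $|F|$ on $|z|\le(\theta_\infty+3\delta/4)^{-2}$ therefore converges in law to a strictly positive variable. For large $n$, this disc contains $\lambda^{-2}$ for every $\lambda\in\Omega$. ∎

Propositions 8 and 10 give the isotropic estimate that we need:

$$
\sup_\Omega|w^T\mathcal E(\lambda)w'|\le\chi_n\,Z(w,w'),\qquad \mathbb EZ(w,w')^2\le c\,\varepsilon(u)\varepsilon(u'). \tag{4.2}
$$

The factor $\chi_n=O_P(1)$ does not depend on $w,w'$.

## 5. Proofs of Theorem 1 and Corollary 2

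**Proof of Theorem 1.** (a) We use the standard finite-rank reduction, as in [13]. Write $\mathcal S=W\Delta W^T$, where $W$ has the orthonormal columns $(u_i,\pm v_i)/\sqrt2$ and $\Delta=\operatorname{diag}(\pm d_i)$. Put $\Psi(\lambda)=W^T\mathcal E(\lambda)W$. Squaring (4.2) and summing over the entries gives

$$\sup_\Omega\|\Psi\|_F=O_P(\bar\varepsilon).$$

Work on the event that $\chi_n<\infty$ and $\sup_\Omega\|\Psi\|\le\delta/2$. Its probability tends to one. Define

$$\widetilde\Psi=\Psi(I+\Psi/\lambda)^{-1},\qquad r_n=\sup_\Omega\|\widetilde\Psi\|\le2\sup_\Omega\|\Psi\|.$$

Since $(\lambda-\mathcal X)^{-1}=\lambda^{-1}(I+\mathcal E/\lambda)$, Sylvester's identity gives

$$
\frac{\det(\lambda-\mathcal H)}{\det(\lambda-\mathcal X)}
=\det\big(I-\lambda^{-1}\Delta(I+\Psi/\lambda)\big)
=\lambda^{-2k}\det(\lambda-\Delta-\widetilde\Psi)\det(I+\Psi/\lambda).
$$

So the eigenvalues of $\mathcal H$ in $\Omega$ are, with multiplicity, the solutions of

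$$
\det\big(\lambda-\Delta-\widetilde\Psi(\lambda)\big)=0. \tag{5.1}
$$

On $\Omega\setminus\mathcal U$ we have $\|(\lambda-\Delta)^{-1}\widetilde\Psi\|<1$. Hence $\det(\lambda-\Delta-s\widetilde\Psi)\ne0$ there for all $s\in[0,1]$. Taking $s=1$ proves the inclusion. The argument principle, on the boundary of a small neighborhood of a component, shows that the number of zeros inside does not depend on $s$. This proves the count.

(b) Apply (a) with $\delta/2$. Each component has diameter at most $4kr_n$, which is less than $\delta/4$ with probability tending to one. A component that meets $\{|\lambda|\ge\theta+\delta\}$ then lies in $\{|\lambda|>\theta+\delta/2\}$ and avoids the imaginary axis. In the components of this kind in the right half-plane, the $\lambda_j$ and $d_j$ can be matched within distance $4kr_n$. Therefore

$$|\lambda_i|\le\max(d_i,\theta+\delta)+4kr_n.$$

As $\delta$ is arbitrary, the first claim follows. If $d_i\ge\theta+\delta$, the matching also gives $|\lambda_i|\ge d_i-4kr_n$. Then $\lambda_i$ lies within $r_n$ of a positive center, so $|\lambda_i-d_i|\le(4k+2)r_n$.

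(c) Put $Q=(\lambda-\mathcal X)^{-1}$. The Woodbury identity reads

$$(\lambda-\mathcal H)^{-1}=Q+QW\Delta(I-W^TQW\Delta)^{-1}W^TQ.$$

Replacing $Q$ by $\lambda^{-1}I$ gives $(\lambda-\mathcal S)^{-1}$. On the circle $|\lambda-d_i|=g_n$, this replacement changes each of $w^TQw'$, $w^TQW$, $W^TQw'$ and $W^TQW$ by $O_P(\varepsilon_*)$, by (4.2). On the same circle, $\|(I-\Delta/\lambda)^{-1}\|\le c/g_n$. Since $\varepsilon_*\ll g_n$, the two resolvents tested against $w,w'$ differ by $O_P(\varepsilon_*/g_n^2)$. Integrate over the circle. ∎

**Proof of Corollary 2.** We have

$$C_j=n^{-1}\Sigma_1\operatorname{diag}\big((T_1)_{\cdot j}\big)\Sigma_1^T\preceq(t^*/n)\Sigma_1\Sigma_1^T,$$

and similarly for $D_j$. This gives (A1), (A2), the formula for $K$ and the bound for $\varepsilon(u)$.

A normalized marginal has the form $\zeta=\sum c_i\zeta_i$ with $\sum c_i^2=1$. Truncating each $\zeta_i$ at $L$ and centering gives $\zeta=\zeta'+\zeta''$. Here $\mathbb E\zeta'^4\le c(L)$, and $\mathbb E\zeta''^2\to0$ uniformly as $L\to\infty$. Since $(\zeta^2-t)_+\le2\zeta''^2+\zeta'^4/t$, condition (A3) holds.

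For the last claim put $A=\Sigma^T\Sigma-I$. The conditions on $\Sigma$ follow from $\|A\|\le\|A\|_F=o(\sqrt n)$ and $p=O(n)$. The absolute values of the entries of $(I+A)^{\circ2}-I$ sum to at most $2\sqrt p\,\|A\|_F+\|A\|_F^2=o(n)$. So $K-n^{-2}T^TT$ has entries $o(1/n)$, and hence norm $o(1)$. Both matrices are symmetric, so $\theta^4=\theta_0^4+o(1)$. ∎

## 6. Proof of Theorem 3

Write $u=u_i$, $v=v_i$ and $\varepsilon=\varepsilon_i$. Use the notation of Section 5 with $\delta/2$ in place of $\delta$. Let $i$ also label the column $(u,v)/\sqrt2$ of $W$.

**Reduction to a series.** With probability tending to one, the disc around $d$ is a component of $\mathcal U$ and contains only the eigenvalue $\lambda_i$. The spectrum is invariant under conjugation, so $\lambda_i$ is real.

By (4.2), uniformly on $\Omega$, we have $\Psi_{ii}=O_P(\varepsilon)$. The $i$-th rows and columns of $\Psi$ and $\widetilde\Psi$ have norm $O_P((\varepsilon\bar\varepsilon)^{1/2})$. Take the Schur complement in (5.1), using the gap $\delta$ and the identity $\widetilde\Psi=\Psi-\Psi\widetilde\Psi/\lambda$. This gives

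$$\lambda_i-d=\Psi_{ii}(\lambda_i)+O_P(\varepsilon\bar\varepsilon)=O_P(\varepsilon).$$

Cauchy's estimate gives $\Psi_{ii}(\lambda_i)-\Psi_{ii}(d)=O_P(\varepsilon^2)$. With $\xi=X^Tu$ and $\eta=Y^Tu$, formula (3.4) now yields

$$
\lambda_i-d=\frac12\sum_{m\ge0}d^{-2m}\Big(\frac{\xi^TM^m\eta}{d}+\xi^TM^mv+v^TM^m\eta+\frac{v^TM^{m+1}v}{d}\Big)+o_P(\varepsilon). \tag{6.1}
$$

The sum is the Laurent series of $\Psi_{ii}$ at infinity, evaluated at $d$. The ratio $(\theta+\delta/2)/d$ is at most a constant $q<1$. By Cauchy's estimate, the tail $m\ge m_0$ is at most $c\,q^{2m_0}\sup_\Omega|\Psi_{ii}|$. Also,

$$
s_n^2=\frac14\sum_{m\ge0}d^{-4m}\Big(\frac{\alpha^TK^m\beta}{d^2}+\alpha^TK^m\pi+\pi^TK^m\beta+\frac{\pi^TK^{m+1}\pi}{d^2}\Big).
$$

The $\ell^1$ norms of $\alpha,\beta,\pi$ are at most $\sqrt n\,\varepsilon$. By Lemma 6(i), the tail $m\ge m_0\ge1$ of this series is at most $c\,q^{4m_0}\varepsilon^2$.

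It therefore suffices to prove the following claim. Any finite collection of the variables

$$\varepsilon^{-1}\xi^TM^m\eta,\qquad\varepsilon^{-1}\xi^TM^mv,\qquad\varepsilon^{-1}v^TM^m\eta,\qquad\varepsilon^{-1}v^TM^{m+1}v$$

is asymptotically independent and centered Gaussian. The respective variances are $\varepsilon^{-2}$ times $\alpha^TK^m\beta$, $\alpha^TK^m\pi$, $\pi^TK^m\beta$ and $\pi^TK^{m+1}\pi$. These variances are bounded, and we pass to a subsequence on which they converge.

**Joint moments.** Truncate as in Section 4.1, with $L_n=\log(1/\|v\|_\infty)$. Lemma 9(i) permits this. Each truncated variable is a deterministic number in $(0,1]$ times a path sum

$$
\sum_{j_0,\dots,j_\ell}\ \prod_{s=0}^{\ell}\omega_s(j_s)\cdot[a_{j_0}]\,\tilde f_{j_0j_1}\cdots\tilde f_{j_{\ell-1}j_\ell}\,[b_{j_\ell}].
$$

At an end occupied by $v$, the bracketed factor is omitted and $\omega_s=v$. At every other position, $\omega_s\equiv n^{-1/2}$. Each $\omega_s$ is a unit vector with entries at most $\|v\|_\infty$ in modulus. Each position carries an occurrence of $x_{j_s}$, of $y_{j_s}$, or of both.

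Expand a joint moment, and partition the positions by equality of indices. A singleton block gives zero. A block of size $h\ge2$ has total absolute weight $\sum_j\prod_s|\omega_s(j)|\le\|v\|_\infty^{h-2}$. So partitions with a block of size at least three contribute $O(L_n^{c}\|v\|_\infty)=o(1)$.

Each pairing has total absolute weight at most one. By Lemma 9(ii), it contributes $o(1)$ unless all factors form identical pairs. In that case, two paired positions have paired successors or the same type of end, and likewise for predecessors. Hence whole paths are paired, position by position, with other paths of the same length and type.

For such a pairing, the expectation is the product of the second moments of the paired factors. Dropping the requirement that different pairs have distinct indices costs $O(\|v\|_\infty^2)$. Undoing the truncation in the second moments costs $o(1)$. What remains is Wick's formula with the stated variances. The method of moments proves the claim. Letting $m_0\to\infty$ in (6.1) proves the theorem. ∎

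## 7. Proof of Theorem 5

Whitening with pure-noise samples is a familiar idea [6, 11]. Here $o(n)$ samples suffice, because we only need to shrink the spikes into the range of Corollary 2. Put $h=\sqrt{m/n}$.

**The spikes shrink.** Write $Z=\Sigma Z_0$. Given $\mathcal I$, the columns $z_j$ of $Z_0$ are independent and satisfy (A3). Their covariances lie between $(2t_*/n)I$ and $(2t^*/n)I$, so $\mathbb E\|z_j\|^2\le c$.

Let $A$ have the columns $a_j=\Theta^Tz_j\,\mathbf 1_{\|z_j\|\le L}$. By Markov's inequality and uniform integrability, we can fix $L$ so that $n\,\mathbb Ea_ja_j^T\succeq t_*I$. The weak law of large numbers for uniformly integrable arrays gives $\|(AA^T)^{-1}\|=O_P(h^{-2})$.

Also $\mathbb E\|z_ja_j^T\|_F^2\le cL^2/n$, and $\|\mathbb Ez_ja_j^T\|\le c/n$ by Cauchy–Schwarz. By independence, $\|Z_0A^T\|=O_P(h)$.

Set $R=A^T(AA^T)^{-1}$. Since $\Theta^TZ_0A^T=AA^T$,

$$
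\Xi\Lambda=ZR-Z_0R,\qquad \|R\|+\|Z_0R\|=O_P(1/h). \tag{7.1}
$$

Both $\Pi$ and $\Pi Z$ are contractions, so $\|\Pi\Xi\Lambda\|=O_P(1/h)$. The matrix $I-\Pi^2$ is a contraction of rank at most $m$. For $\Sigma'=\Pi\Sigma$, it follows that

$$
\|\Sigma'^T\Sigma'-I\|_F=O_P(\sqrt m+n/m),\qquad \sqrt m+n/m=o(\sqrt n). \tag{7.2}
$$

**The signal is preserved.** Split $U=U_0+U_1$ with $U_1=\Xi\Xi^TU$, so that $\|U_1\|=\mu$. Since $\Xi^TU_0=0$, we have $Z^TU_0=Z_0^TU_0$, and this has norm $O_P(h)$. The identities

$$I-\Pi^2=Z(I+Z^TZ)^{-1}Z^T,\qquad Z^T\Pi^2=(I+Z^TZ)^{-1}Z^T$$

then give

$$
\|(I-\Pi^2)^{1/2}U_0\|+\|Z^T\Pi^2U_0\|=O_P(h). \tag{7.3}
$$

Hence $\|I-U^T\Pi^2U\|=O_P(h^2+\mu^2)$. For $V=(v_1,\dots,v_k)$, the positive semidefinite matrix $I-V^TP_{\mathcal I^c}V$ has expected trace $kh^2$. So the singular values of $S'=\Pi SP_{\mathcal I^c}$ satisfy

$$
d_i'=d_i+O_P(h^2+\mu^2). \tag{7.4}
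$$

**Noise in the signal directions.** By (7.1) and (7.3),

$$\Lambda\Xi^T\Pi^2U_0=R^TZ^T\Pi^2U_0-R^TZ_0^TU_0+(Z_0R)^T(I-\Pi^2)U_0=O_P(1).$$

Also $\|\Lambda\Xi^T\Pi^2U_1\|=O_P(\mu/h)$. With probability tending to one, each of the $k$ left singular vectors of $S'$ has the form $u'=\Pi Ub$ with $\|b\|\le2$. Thus $\|\Sigma'^Tu'\|=O_P(1+\mu/h)$. Since $n^{-1/2}\ll h^2$,

$$
n^{-1/2}\big(1+\|\Sigma'^Tu'\|^2\big)=O_P(h^2+\mu^2). \tag{7.5}
$$

**Conclusion.** Condition on $\mathcal I$ and $Z_0$. Then $H_a'=S'+\Sigma'X_aP_{\mathcal I^c}$ is a model as in Corollary 2. Its profile $TP_{\mathcal I^c}$ differs from $T$ by at most $t^*\sqrt{pm}=o(n)$ in norm.

Restrict to the event that (7.2), (7.4) and (7.5) hold with a fixed large constant. There, Corollary 2 gives the threshold $\theta_0+o(1)$ and the error scale $O(h^2+\mu^2)$. Theorem 1(b) holds for every sequence of models with these bounds. It therefore holds uniformly over them, since otherwise we could select a violating sequence. Combine this with (7.4), and let the constant tend to infinity. ∎

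## 8. Proof of Proposition 4

We use Le Cam's two-point method. Give $v$ the uniform prior on $\{\pm n^{-1/2}\}^n$. The variables

$$g_j=\frac{\sqrt n}{\sqrt2\,\sigma}(H_1+H_2)_{1j}$$

are then sufficient for $d$. They are i.i.d., with density $\ell_a(g)=e^{-a^2/2}\cosh(ag)$ relative to $N(0,1)$, where $a=\sqrt2\,d/\sigma$.

Under $N(0,1)$ we have $\mathbb E\,\ell_a\ell_{a'}=\cosh(aa')$. Also $\ell_a\ge e^{-a^2/2}$. For $d,d'\in[d_0,d_0+1]$, the numbers $a,a'$ are bounded. So the $\chi^2$ divergence for one coordinate is at most

$$
e^{a^2/2}\sum_{q\ge1}\frac{(a^{2q}-a'^{2q})^2}{(2q)!}\le c\,(a^2-a'^2)^2\le c\,\frac{(d-d')^2}{\sigma^4}.
$$

Take $d=d_0$ and $d'=d_0+2c_0\min(1,\sigma^2/\sqrt n)$. For small $c_0$, the $\chi^2$ divergence of the two product laws is at most $e^{4cc_0^2}-1\le1$. Their total variation distance is then at most $1/2$.

The events $|\hat d-d|<(d'-d)/2$ and $|\hat d-d'|<(d'-d)/2$ are disjoint. So one of the two error probabilities, averaged over $v$, is at least $1/4$. ∎
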